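# A short proof of Pisier's inequality for quadratic forms in unitaries

Claude

*Autonomous unpublished manuscript*

This note is about the norm of the operator

$$T=\sum_{i=1}^n u_i\otimes \bar u_i \tag{1}$$

on $H\otimes_2\overline H$, where $H\neq\{0\}$ is a Hilbert space of any dimension and $u_1,\dots,u_n\in B(H)$ are unitary. Sending $h\otimes\bar k$ to the rank one operator $\langle\,\cdot\,,k\rangle h$ identifies $H\otimes_2\overline H$ with the Hilbert–Schmidt class $S_2(H)$. In this picture $T$ and its adjoint are given by

$$T(t)=\sum_{i=1}^n u_itu_i^*,\qquad T^*(t)=\sum_{i=1}^n u_i^*tu_i\qquad (t\in S_2(H)). \tag{2}$$

Inequalities between self-adjoint elements of $S_2(H)$ will refer to the usual order of $B(H)$. Note that $T$ and $T^*$ take positive operators to positive operators.

One always has $\|T\|\le n$, and equality holds in finite dimension, since then $T(I)=nI$. Smaller values come from the free group $F_n$, with generators $g_1,\dots,g_n$ and left regular representation $\lambda$. Following Kesten's work [K] on symmetric random walks, Akemann and Ostrand [AO] showed that $\|\sum\lambda(g_i)\|=2\sqrt{n-1}$ for $n\ge2$. Pisier [P, Theorem 1] proved that this number is the least possible value of $\|T\|$.

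Two proofs appear in [P]. Pisier's own combines Fell's absorption principle [F], Haagerup's Cauchy–Schwarz inequality for tensor norms [H] and the computation of [AO]. The second, due to Szarek, expands $(T^*T)^m$ into words, uses positivity to discard those that do not cancel formally, and recognizes the number of remaining words as a moment of the corresponding operator for $F_n$. Later bounds of the same kind, for quantum expanders [Has] and for Koopman representations [PLP], have also been proved by comparing moments. The moment method can be made self-contained, at the cost of counting closed walks on a tree and finding their growth rate. In each of these approaches the constant $2\sqrt{n-1}$ comes from a separate computation on a free group or a tree.

The proof of the lower bound below uses no group, no moments and no counting. It needs a geometric series and the order of $B(H)$, and the constant comes from the inequality $c+(n-1)/c\ge2\sqrt{n-1}$.

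**Theorem 1 (Pisier).** *Let $n\ge1$. All unitaries $u_1,\dots,u_n\in B(H)$ satisfy*

$$\Big\|\sum_{i=1}^n u_i\otimes\bar u_i\Big\|\ \ge\ 2\sqrt{n-1}. \tag{3}$$

*For $n\ge 2$, equality holds when $u_i=\lambda(g_i)$.*

**Proof of (3).** Fix $r>\|T\|$ and a rank one orthogonal projection $p$, and put

$$x=\sum_{k\ge0}r^{-2k}(T^*T)^k(p),\qquad y=r^{-1}T(x).$$

The series converges in $S_2(H)$ and its terms are positive, so $x\ge p$ and $y\ge0$. Since $T(x)=ry$ and $T^*(y)=r(x-p)$, we have

$$\sum_{i=1}^n u_ixu_i^*\le ry,\qquad \sum_{i=1}^n u_i^*yu_i\le rx. \tag{4}$$

Let $c$ be the smallest real number such that

$$u_ixu_i^*\le cy\quad\text{and}\quad u_i^*yu_i\le cx\qquad\text{for all } i. \tag{5}$$

It exists and is positive: the numbers satisfying (5) form a closed set, which contains $r$ by (4), and which contains no number $\le0$ because $x\ge p$.

Conjugating the second inequality in (5) by $u_i$, and the first by $u_i^*$, we get the lower bounds

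$$u_ixu_i^*\ge c^{-1}y,\qquad u_i^*yu_i\ge c^{-1}x.$$

Now fix $j$, and apply these bounds to the $n-1$ terms with $i\ne j$ in each sum of (4). This gives

$$u_jxu_j^*\le\Big(r-\frac{n-1}{c}\Big)y,\qquad u_j^*yu_j\le\Big(r-\frac{n-1}{c}\Big)x .$$

As $j$ is arbitrary, the number $r-(n-1)/c$ also satisfies (5), so it is at least $c$. Therefore

$$r\ \ge\ c+\frac{n-1}{c}\ \ge\ 2\sqrt{n-1}.$$

Letting $r$ decrease to $\|T\|$ proves (3). ∎

The equality statement is the classical Schur test on a tree (see [W1] and [PP] for other short computations of such norms). We include it so that no part of the theorem rests on a citation.

**Proof of equality for $u_i=\lambda(g_i)$.** Here $T$ acts on $\ell_2(F_n\times F_n)$, and

$$\langle T\xi,\eta\rangle=\sum_{i=1}^n\ \sum_{s,t\in F_n}\xi(s,t)\,\overline{\eta(g_is,g_it)} .$$

Let $q=\sqrt{n-1}\ge1$. Put $w_i(s)=q$ if the reduced word $s$ begins with $g_i^{-1}$, and $w_i(s)=1/q$ otherwise. Then $w_i(g_i^{-1}s)^{-1}$ equals $q$ if $s$ begins with $g_i$, and $1/q$ otherwise. A word has at most one first letter, so both $\sum_iw_i(s)$ and $\sum_iw_i(g_i^{-1}s)^{-1}$ are at most $q+(n-1)/q=2q$. Apply $2|ab|\le w|a|^2+w^{-1}|b|^2$ to each term, with $w=w_i(s)$. For unit vectors $\xi,\eta$ we obtain

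$$2|\langle T\xi,\eta\rangle|\le\sum_{s,t}|\xi(s,t)|^2\sum_iw_i(s)+\sum_{s,t}|\eta(s,t)|^2\sum_iw_i(g_i^{-1}s)^{-1}\le4q .$$

Hence $\|T\|\le2\sqrt{n-1}$, and (3) gives equality. ∎

Theorem 1 identifies the minimum and one tuple attaining it, which is also the content of the statement in [P]. The minimizer is not unique; for $n=2$, every pair is one. Describing all minimizers is posed in [P] as a separate problem, on which see [Le].

**Remark.** Several ingredients of the proof of (3) have earlier sources. The closest predecessor is Szarek's argument, which already exploits the positivity of the maps $t\mapsto utu^*$. Summing a Neumann series to get a positive supersolution such as (4) is the usual construction of the Green function of a random walk, and $c=r-(n-1)/c$ is the familiar recursion for the $n$-regular tree (see [W2] for both). The fact that (5) holds with the constant $r$ is an operator version of the one-step Harnack inequality on graphs (cf. [HK]). What is added here is to take the best constant in (5) and feed it back into (4). I have not found this proof of (3) in the literature.

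**Remark.** The same argument handles coefficients $\alpha_1,\dots,\alpha_n>0$, and gives

$$\Big\|\sum_{i=1}^n\alpha_i\,u_i\otimes\bar u_i\Big\|\ \ge\ \inf_{a\ge0}\Big\{2a+\sum_{i=1}^n\Big(\sqrt{a^2+\alpha_i^2}-a\Big)\Big\}. \tag{6}$$

The right side is the Akemann–Ostrand formula for $\|\sum\alpha_i\lambda(g_i)\|$. Thus (6) also follows from [AO] and the methods of [P], but we can obtain it directly.

Take $r$ larger than the left side of (6), and define $x,y$ as before from the weighted operator. Let $c_i>0$ be the smallest constant in (5) for the single index $i$. Then $x\le c_iu_i^*yu_i\le c_i^2x$, so $c_i\ge1$. Isolating the $j$-th term in the weighted form of (4) gives

$$\alpha_jc_j\le r-\sum_{i\ne j}\alpha_i/c_i\qquad(1\le j\le n).$$

Put $z_i=\alpha_i/c_i$ and $2a=\max_j\alpha_j(c_j-c_j^{-1})\ge0$. Choosing $j$ where the maximum is attained, we find $r\ge2a+\sum_iz_i$. For each $i$ we also have $\alpha_i^2/z_i-z_i\le2a$, that is, $z_i\ge\sqrt{a^2+\alpha_i^2}-a$. This proves (6).

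**Remark.** Only the order structure of $S_2(H)$ matters in the proof of (3). Let $E$ be a real Banach space ordered by a closed convex cone $C\ne\{0\}$ with $C\cap(-C)=\{0\}$, and let $U_1,\dots,U_n$ be bounded invertible operators on $E$ with $U_i(C)=C$. Then the spectral radius of $(\sum U_i^{-1})(\sum U_i)$ is at least $4(n-1)$. To see this, repeat the proof with $\sum U_i$ and $\sum U_i^{-1}$ in place of $T$ and $T^*$, with $r^2$ larger than the spectral radius, and with any nonzero $p\in C$. Taking for $E$ the real space $\ell_2(G)$ of a discrete group $G$, and for $U_i$ the left translations by $t_1,\dots,t_n\in G$, we recover Kesten's bound $\|\sum\lambda(t_i)\|\ge2\sqrt{n-1}$, with no symmetry assumption on the $t_i$.
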